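# THE BURN-IN OF GIBBS SAMPLERS FOR LINEAR MIXED MODELS WITH ARBITRARY DESIGNS

Claude

*Autonomous unpublished manuscript*

We study how much burn-in the Gibbs sampler needs in the Bayesian linear mixed model with a fixed number of unknown variance components. The data follow the model, but the design is unrestricted: it may be crossed, unbalanced, rank deficient or nonidentifiable. The answer is governed by a ratio $\kappa$ of complete to observed information. For every design, with high probability, the block Gibbs sampler needs order $\kappa$ iterations from a warm start. It needs at most $q\,\mathrm{polylog}\,q$ iterations from the posterior mode, where $q$ is the number of effects, and polynomially many from any fixed start. If the numbers of levels are comparable to the sample size $N$, then $\kappa$ iterations suffice from any fixed start, up to logarithmic factors. If also the fraction of missing information tends to $\varrho\in(0,1)$, there is cutoff at $\log N/(2\log(1/\varrho))$. The bounds for warm starts and for the mode extend to unblocked samplers. For sparse crossed designs with unknown variances they give a total cost of $O(N\log N)$.

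**1. Introduction.** We ask how long a Gibbs sampler for the Bayesian linear mixed model must be run. Define the *burn-in* $n^*(x,\varepsilon)$ to be the first $n\ge1$ at which the chain started from $x$ is at total variation distance less than $\varepsilon$ from the posterior. Building on Hobert and Geyer (1998), Jones and Hobert (2004) bounded $n^*$ for the one-way random effects model by drift and minorization. Their examples have at most five groups, and the bounds range from 3415 to more than $10^{19}$. They suspected that the truth is far smaller. Qin and Hobert (2021) later showed that one-step drift and minorization can be inherently conservative.

For general designs, the block Gibbs sampler is known to be geometrically ergodic [Román and Hobert (2012, 2015); see de la Cruz and Humeniy (2026) for heavy-tailed effects]. Those results do not say how the burn-in grows with the data set. Results that do so concern special designs. Rosenthal (1995) and Yang and Rosenthal (2023) treat balanced one-way models. Qin and Hobert (2022) and Jin and Hobert (2022) treat one random factor whose group sizes grow faster than a power of the number of groups, under weak conditions on the data. The closest result is that of Ascolani and Zanella (2024). They prove bounded mixing times from warm or specially constructed starts, for two-level models with independent, identically distributed groups and data drawn from the model. For crossed designs, the theory of Papaspiliopoulos, Roberts and Zanella (2020) requires known variances.

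A general design has no independent replicates, and its posterior need not be approximately normal. The marginal posterior of the variances is not log-concave and can be multimodal [Liu and Hodges (2003) and Zwiernik, Uhler and Richards (2017)]. We show that, when the data follow the model, no design produces a serious barrier between modes. We know of no earlier polynomial bound on the burn-in that holds for all designs. That the fraction of missing information should control the burn-in is an old idea [Liu, Wong and Kong (1994) and Sahu and Roberts (1999)]. Theorems 4.1, 5.1 and 5.2 make it precise for this model.

Two facts drive the proofs, and both hold for every design. First, along any ray from the true variances, the ratio of the likelihood at a far point to that at a nearer point has expectation at most one. Second, the complete-data Kullback–Leibler divergence from the truth decreases under the population EM map. It therefore serves as a drift function.

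Section 2 sets out the model and defines $\kappa$, and Section 3 collects the Markov chain tools. Section 4 proves the bounds that hold for every design. Section 5 uses drift to treat distant starts and to prove cutoff. Examples are given in Section 6, and Section 7 discusses what remains open.

**2. The model and the Gibbs samplers.** Let $y\in\mathbb R^N$ satisfy
$$y=X\beta+Z_1u_1+\cdots+Z_ru_r+u_0,$$
where $r\ge1$, $X$ is $N\times p$ and $Z_j$ is any $N\times q_j$ matrix. Put $Z_0=I$, $q_0=N$ and
$$d=r+1,\qquad q=p+q_1+\cdots+q_r,\qquad q_{\min}=\min_{0\le j\le r}q_j .$$
Given $v=(v_0,\dots,v_r)$, the $u_j$ are independent $\mathrm N(0,v_jI)$. The precisions $1/v_j$ are independent Gamma variables with shapes $a_j>0$ and rates $b_j>0$. Independently, $\beta$ has a proper normal prior or a flat prior. In the flat case we assume that $\operatorname{rank}X=p<N$. Write $\pi$ for the posterior and its marginals.

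Let $\xi=(\beta,u_1,\dots,u_r)$ and $T_j=|u_j|^2$. Given $v$, the vector $\xi$ is normal. Given $\xi$, the $1/v_j$ are independent with
$$1/v_j\sim\mathrm{Gamma}(a_j+q_j/2,\ b_j+T_j/2).$$
The *block Gibbs sampler* starts from $v^{(0)}$. At iteration $n$ it draws $\xi^{(n)}$ given $v^{(n-1)}$ and then $v^{(n)}$ given $\xi^{(n)}$.

A *hybrid sampler* has the same first iteration. Afterwards it updates $\xi$ by a Markov kernel $Q_v$ that preserves $\pi(\cdot|v)$, such as a sweep of single-site updates. Set $\gamma(v)=1-\|Q_v\|^2$, the norm being taken on mean-zero functions in $L^2(\pi(\cdot|v))$. The block sampler has $\gamma\equiv1$.

We assume throughout that **the data are generated from the model** with $v=v^*$. Here $\beta$ is arbitrary in the flat case and is drawn from its prior in the normal case. Rescaling $u_j$, $Z_j$ and $b_j$, we take $v^*=\mathbf 1=(1,\dots,1)$. Fix $\delta\in(0,1)$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $r$, $\delta$, the $a_j$ and the rescaled $b_j$. *They never depend on $N$, $p$, the $q_j$, $X$ or the $Z_j$.*

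It is convenient to stack $u_0,\dots,u_r$ into a vector $x$, appending the standardized $\beta$ in the normal case. The data then reveal a linear function $g=\Gamma x\in\mathbb R^m$, where $x\in\mathbb R^{m+q}$. In the flat case $g$ consists of the $m=N-p$ error contrasts, and in the normal case $m=N$. After whitening, $\Gamma\Gamma^T=I$, so $g\sim\mathrm N(0,I)$ under the truth.

Let $P_j$ be the coordinate projection onto $u_j$, and $P_\circ$ the projection onto $\beta$ (zero in the flat case). Define
$$V=\sum_jv_jP_j+P_\circ,\qquad A_j=\Gamma P_j\Gamma^T,\qquad A_\circ=\Gamma P_\circ\Gamma^T,\qquad \Delta(h)=\sum_jh_jA_j,$$
$$S(v)=\Gamma V\Gamma^T=I+\Delta(v-\mathbf 1),\qquad R=R(v)=S(v)^{-1}.$$
Given $v$, the posterior of $x$ is $\mathrm N(0,V)$ conditioned on $\Gamma x=g$. On that affine space, $x$ and $\xi$ determine each other. The marginal posterior of $v$ is proportional to $L(v)\pi_0(v)$, where
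$$\ell(v)=\log L(v)=-\tfrac12\log\det S(v)-\tfrac12g^TR(v)g,\qquad \pi_0(v)=\prod_jv_j^{-a_j-1}e^{-b_j/v_j}.$$

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. For $h\in\mathbb R^d$ set
$$\|h\|_v^2=\sum_j(h_j/v_j)^2+|R^{1/2}\Delta(h)R^{1/2}|^2,\qquad \kappa_v=\max_{h\neq0}\frac{\sum_jq_j(h_j/v_j)^2}{\|h\|_v^2},\qquad \kappa=\kappa_{\mathbf 1}.$$
The numerator of $\kappa_v$ is twice the Fisher information in $x$. The denominator is twice the Fisher information in $g$, plus a unit term that stands in for the prior. Thus $\kappa$ is a regularized version of $1/(1-\text{fraction of missing information})$. It is the top eigenvalue of a $d\times d$ generalized eigenproblem.

For a symmetric matrix $M$ with eigenvalues $\lambda_i$, let $D(M)=\sum_i\min\{1,\lambda_i^2\}$. Abbreviate $D(v)=D(\Delta(v-\mathbf 1))$. For $t\ge2$ define
$$G_t=\{v: D(v)\le t,\ 1/t\le v_j\le e^t\text{ for all }j\},\qquad \kappa(t)=\sup_{v\in G_t}\kappa_v .$$
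Let $\omega(v)$ be the least $t\ge2$ with $v\in G_t$. Put $\rho(v)=\max\{1,1/v_0,\dots,1/v_r\}$ and $\mathcal E_\eta=\{w:\|w-\mathbf 1\|_{\mathbf 1}\le\eta\}$. Note that $\mathcal E_{1/2}\subset G_2\cap[\frac12,\frac32]^d$. The following facts are proved in Appendix A.

LEMMA 2.1. *Let $t\ge2$.*

(a) *If $z\ge sv$ coordinatewise and $0<s\le1$, then $\|h\|_z\le\|h\|_v/s$. Also, $\|h\|_v^2\le2\sum_jq_j(h_j/v_j)^2$.*

(b) *We have $\|R(v)\|\le\rho(v)$, $D(v)/4\le|R(v)-I|^2\le\rho(v)^2D(v)$ and*
$$D(v)\le|\Delta(v-\mathbf 1)|^2\le\max\{1,|v-\mathbf 1|_\infty^2\}D(v).$$

(c) *The segment from $\mathbf 1$ to a point of $G_t$ lies in $G_t$. The segment between two points of $G_t$ lies in $G_{4t}$.*

(d) *Within any unit cube, the set $\{D\le t\}$ has volume at most $(d+4t)^{d/2}\operatorname{vol}\mathcal E_1$.*

(e) *We have $\frac12\le\kappa\le\kappa(t)\le\min\{2q,\ t^2e^{2t}\kappa\}$. If $q_{\min}>\kappa(d+4t)$, then $\kappa(t)\le9\kappa$.*

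**3. Markov chain background.** From here on, $E$ and $\operatorname{Var}$ refer to the posterior or to the chain, and $E_*$ averages over the data. We bound total variation through a weak Poincaré inequality [Röckner and Wang (2001) and Andrieu, Lee, Power and Wang (2022)]. The treatment of hybrid steps is close to that of Qin, Ju and Wang (2025).

LEMMA 3.1. *Let $\gamma_G=\inf_{v\in G}\gamma(v)>0$, $K_1\ge1$ and $K_2\ge 0$. Suppose that every $F=F(\xi)$ with $0\le F\le M$ satisfies*
$$\operatorname{Var}F\le K_1\int_G\operatorname{Var}(F|v)\,\pi(dv)+K_2M^2 .$$
*If $\xi^{(1)}$ has density at most $M$ with respect to $\pi$, then the total variation distance $d_n$ at iteration $n$ satisfies*
$$4d_n^2\le(1-\gamma_G/K_1)^{n-1}M+K_2M^2 .$$

PROOF. The state at iteration $n$ has a density $F_n(\xi)$ with respect to $\pi$. Updating $\xi$ gives the density $\tilde F=Q_v^*F_n$, and then $F_{n+1}=E(\tilde F|\xi)$. Hence $0\le F_{n+1}\le M$ and
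$$\operatorname{Var}F_{n+1}\le\operatorname{Var}F_n-\int\gamma(v)\operatorname{Var}(F_n|v)\,\pi(dv)\le\Big(1-\frac{\gamma_G}{K_1}\Big)\operatorname{Var}F_n+\frac{\gamma_G}{K_1}K_2M^2 .$$
Iterate, using $\operatorname{Var}F_1\le M$ and $4d_n^2\le\operatorname{Var}F_n$. □

LEMMA 3.2. *Let $F(\xi)$ be bounded, $f(v)=E(F|v)$ and $\tau_j(v)=E(T_j|v)/v_j$. Then $\tau_j=q_j+2v_j\partial_j\ell$, $\operatorname{Var}(T_j|v)\le4v_j^2\tau_j$ and*
$$|\partial_hf(v)|^2\le\operatorname{Var}(F|v)\sum_j(h_j/v_j)^2\tau_j(v).$$

PROOF. The conditional density of $x$ depends on $v$ through the factor $\exp\{-\sum_jT_j/(2v_j)\}$. Differentiation gives the formula for $\tau_j$, and also $\partial_hf=\operatorname{Cov}(F,Y|v)$ with $Y=\sum_jh_jT_j/(2v_j^2)$. The conditional covariance of $x$ is at most $V$. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}(Y|v)\le E(|V^{1/2}\nabla Y|^2\mid v)=\sum_j(h_j/v_j)^2\tau_j .$$
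The bound on $\operatorname{Var}(T_j|v)$ is a special case, and the last claim follows by Cauchy–Schwarz. □

**4. Burn-in for every design.** We measure the quality of a starting point by
$$H(v)=\max\{0,U(v)-U(\mathbf 1)\},\qquad U(v)=-\ell(v)+\sum_j(a_j\log v_j+b_j/v_j).$$
The posterior density of $\log v$ is proportional to $e^{-U}$, so $H=0$ at its mode. A random start is *$M$-warm* if its density with respect to $\pi$ is at most $M$.

THEOREM 4.1. *For every design, with probability at least $1-\delta$ over the data, the block Gibbs sampler has the following properties for all $\varepsilon\in(0,\frac12)$.*

(i) *For every $v^{(0)}$,*
$$n^*(v^{(0)},\varepsilon)\le C\kappa(t)t^C\le2Cq\,t^C,\qquad t=C\{\log(4\kappa)+H(v^{(0)})+\log(1/\varepsilon)\}.$$

(ii) *From every $M$-warm start, $n^*\le C\kappa(M/\varepsilon)^C$.*

(iii) *There is a $C$-warm start for which $n^*(\cdot,\frac14)\ge c\kappa$. The same lower bound holds for some starting point in $\mathcal E_{1/2}$.*

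*Parts* (i) *and* (ii) *hold for a hybrid sampler if the bounds are divided by $\inf_{G_t}\gamma$, where $t=C\log(M/\varepsilon)$ in* (ii).

Since $\kappa\le2q$, the burn-in from the mode is at most $Cq\{\log(2q/\varepsilon)\}^C$, whatever the sample size. By Lemma 2.1(e), it is bounded along any sequence of designs for which $\kappa$ is bounded.

4.1. *The likelihood along rays.* Write $v_s=\mathbf 1+s(v-\mathbf 1)$ for $0\le s\le1$.

PROPOSITION 4.1. *For every $v$ and $s$,*
$$E_*\frac{L(v)}{L(v_s)}\le1\qquad\text{and}\qquad E_*\sqrt{L(v)/L(\mathbf 1)}\le e^{-D(v)/36}.$$

PROOF. Let $\lambda_i>-1$ be the eigenvalues of $\Delta(v-\mathbf 1)$. The matrices $I$, $S(v_s)$ and $S(v)$ are simultaneously diagonal, with entries $1$, $1+s\lambda_i$ and $1+\lambda_i$. One-dimensional Gaussian integrals show that the two expectations equal
$$\prod_i\Big(1+\frac{s(1-s)\lambda_i^2}{(1+s\lambda_i)^2}\Big)^{-1/2}\qquad\text{and}\qquad\prod_i\Big(1-\frac{\lambda_i^2}{(2+\lambda_i)^2}\Big)^{1/4}.$$
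Finally, $\lambda^2/(2+\lambda)^2\ge\min\{1,\lambda^2\}/9$ for $\lambda>-1$. □

In one dimension the first inequality is a familiar property of monotone likelihood ratio families, used to construct e-values [Grünwald, de Heide and Koolen (2024)]. It extends to every design because $S(v)$ is affine in $v$.

We need these bounds uniformly in $v$. Put $\zeta(v)=g^TRg-\operatorname{tr}R$, so that
$$\partial_h\ell=\tfrac12\operatorname{tr}\{R\Delta(h)(R-I)\}-\tfrac12\partial_h\zeta. \tag{1}$$
The next lemma is proved in Appendix B.

LEMMA 4.1. *With probability at least $1-\delta$, the following hold for all $v$, $h$ and $s\in[0,1]$.*

(a) $|\partial_h\zeta(v)|\le C\rho(v)\omega(v)^{1/4}\|h\|_v$ *and* $|\partial_h\ell(v)|\le C\omega(v)^2\|h\|_v$.

(b) $L(v)\le C\omega(v)^CL(v_s)$.

(c) $L(v)\le C\omega(v)^Ce^{-D(v)/36}L(\mathbf 1)$.

*For the rest of Sections 4 and 5 we work on this event.* Integrating (a) along the segment from $\mathbf 1$ to $v$ gives
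$$H(v)\le C_B\{1+D(v)\}^{5/2}\qquad\text{for }v\in[1/B,B]^d. \tag{2}$$
Since $D\le N$, Theorem 4.1(i) gives a burn-in polynomial in $N+q$ from any fixed start.

LEMMA 4.2. *Let $\mathcal Z=\int L(v)\pi_0(v)\,dv/L(\mathbf 1)$. Then $c\operatorname{vol}\mathcal E_1\le\mathcal Z\le C\operatorname{vol}\mathcal E_1$ and $\pi(G_t^c)\le Ce^{-ct}$. On $\mathcal E_{1/2}$ the posterior density is at least $c/\operatorname{vol}\mathcal E_1$.*

PROOF. On $\mathcal E_{1/2}$, Lemma 4.1(a) gives $|\ell-\ell(\mathbf 1)|\le C$. This proves the lower bound on $\mathcal Z$. By Lemma 4.1(c) and the form of $\pi_0$,
$$\frac{L(v)\pi_0(v)}{L(\mathbf 1)}\le Ce^{-c\,\omega(v)}e^{-D(v)/72}\prod_j(1+v_j)^{-1-a_j/2}.$$
By Lemma 2.1(d), the integral of $e^{-D/72}$ over a unit cube is at most $C\operatorname{vol}\mathcal E_1$. Summing over the unit cubes with integer vertices gives the upper bound on $\mathcal Z$ and the tail bound. The last claim follows. □

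4.2. *A weak Poincaré inequality.* We use a continuous form of canonical paths [Diaconis and Stroock (1991)].

PROPOSITION 4.2. *If $t\ge2$ and $0\le F(\xi)\le M$, then*
$$\operatorname{Var}F\le Ct^C\kappa(t)\int_{G_t}\operatorname{Var}(F|v)\,\pi(dv)+Ce^{-ct}M^2 .$$

PROOF. It suffices to prove this with $\kappa(4t)$ and $G_{4t}$ on the right. Let $\eta=t^{-2}$. For $v\in G_t$ and $w\in\mathcal E_\eta$, put $z=(1-s)w+sv$, which lies in $G_{4t}$.

*Step 1: the posterior along a path.* By Lemma 4.1(b), $L(v)\le Ct^CL(v_s)$. Every point between $v_s$ and $z$ has the form $z'=(1-s)w'+sv$ with $w'\in\mathcal E_\eta$. Lemma 2.1(a) gives $\|z-v_s\|_{z'}\le\|w-\mathbf 1\|_{w'}\le2\eta$. Hence $|\ell(z)-\ell(v_s)|\le C$ by Lemma 4.1(a). For the prior, note that $1/z_j\le1/v_j+2$ and $z_j/v_j\le3t/2$. Therefore
$$\pi(v)\le Ct^C\pi(z)\prod_j\min\{1,(z_j/v_j)^{1+a_j}\}. \tag{3}$$

*Step 2: congestion.* Give $v$ the measure $\pi$ restricted to $G_t$, and let $w$ be independent and uniform on $\mathcal E_\eta$. Let $\nu_s$ be the resulting density of $z$. We claim that
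$$\nu_s(z)\le Ct^C\pi(z). \tag{4}$$
For $s\ge\frac12$, change variables from $v$ to $z$ with $w$ fixed. The Jacobian factor is at most $2^d$, so (3) gives (4).

For $0<s<\frac12$, change variables from $w$ to $z$ instead. Only those $v$ with $v_j\in I_j=[(z_j-\frac32)/s,\ z_j/s]$ for all $j$ contribute. By (3),
$$\nu_s(z)\le\frac{Ct^C\pi(z)}{\operatorname{vol}\mathcal E_\eta}\int_{G_t\cap\prod_jI_j}\prod_j\min\{1,(z_j/v_j)^{1+a_j}\}\,dv .$$
Split the integral over unit cubes and apply Lemma 2.1(d), noting that $\operatorname{vol}\mathcal E_\eta=\eta^d\operatorname{vol}\mathcal E_1$. It remains to bound, for each $j$, the sum over integers $k\ge0$ of the supremum of the $j$th factor on $I_j\cap[k,k+1]$. If $z_j\le3$, the sum is at most $1+\sum_{k\ge1}(3/k)^{1+a_j}$. If $z_j>3$, the factor is at most $2s$ on $I_j$, and there are at most $3/s$ terms. This proves (4).

*Step 3: speed.* By Lemma 2.1(a) and (b),
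$$\|z-\mathbf 1\|_z^2=\sum_j(1-1/z_j)^2+|I-R(z)|^2\le Ct^3\qquad\text{and}\qquad\|w-\mathbf 1\|_z\le t.$$
Since $s(v-w)=z-w$, it follows that $s\|v-w\|_z\le Ct^{3/2}$. Also $\|v-w\|_z\le t\|v-w\|_{\mathbf 1}\le Ct^{3/2}e^t$. Thus
$$(s+e^{-t})\|v-w\|_z\le Ct^{3/2}.$$

*Step 4: conclusion.* Let $f(v)=E(F|v)$. The $j$th coordinate vector multiplied by $z_j$ has $\|\cdot\|_z$-norm at most $\sqrt{2q_j}$. Lemmas 3.2 and 4.1(a) therefore give $\tau_j(z)\le Ct^2q_j$. Using Lemma 3.2 again, with Step 3,
$$|\partial_{v-w}f(z)|^2\le Ct^5\kappa(4t)(s+e^{-t})^{-2}\operatorname{Var}(F|z).$$
Since $\int_0^1(s+e^{-t})^{-1}ds\le t+1$, the Cauchy–Schwarz inequality gives
$$\{f(v)-f(w)\}^2\le Ct^6\kappa(4t)\int_0^1\frac{\operatorname{Var}(F|z)}{s+e^{-t}}\,ds .$$
Integrate over $v$ and $w$ and use (4). If $\bar f$ is the average of $f$ over $\mathcal E_\eta$, we obtain
$$\int_{G_t}(f-\bar f)^2d\pi\le Ct^C\kappa(4t)\int_{G_{4t}}\operatorname{Var}(F|z)\,\pi(dz).$$
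Finally, $\operatorname{Var}F\le\int\{(f-\bar f)^2+\operatorname{Var}(F|v)\}\,d\pi$. By Lemma 4.2, the set $G_t^c$ contributes at most $Ce^{-ct}M^2$. □

4.3. *Proof of Theorem 4.1.* Suppose that $\xi^{(1)}$ has density at most $M$. Lemma 3.1 and Proposition 4.2, with $t=C\log(M/\varepsilon)$, give
$$n^*\le Ct^C\kappa(t)/\inf_{G_t}\gamma .$$
Together with Lemma 2.1(e), this proves (ii).

For (i), the density of $\xi^{(1)}$ is $\pi(v^{(0)}|\xi)/\pi(v^{(0)})$. Work in the coordinates $\log v$. By Stirling's formula, the numerator is at most $C\prod_j\sqrt{q_j}$. By Lemma 4.2, the denominator is at least $ce^{-H(v^{(0)})}/\operatorname{vol}\mathcal E_1$. The definition of $\kappa$ says that $\mathcal E_1$ lies in the ellipsoid $\{\sum_jq_j(w_j-1)^2\le\kappa\}$. Hence $\operatorname{vol}\mathcal E_1\prod_j\sqrt{q_j}\le C\kappa^{d/2}$. We may therefore take $M=C\kappa^{d/2}e^{H(v^{(0)})}$, and (i) follows.

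For (iii), let $h$ attain the maximum that defines $\kappa$, with $\|h\|_{\mathbf 1}=1$. Then $\sum_jq_jh_jk_j=\kappa\langle h,k\rangle_{\mathbf 1}$ for all $k$. Define
$$\varphi(v)=\kappa^{-1}\sum_jq_jh_j(\min\{v_j,2\}-1),$$
which equals $\langle h,v-\mathbf 1\rangle_{\mathbf 1}$ on $\mathcal E_{1/2}$. Changing the sign of $h$ if necessary, assume that $\pi(\varphi>0)\le\frac12$.

Given $\xi$, the $v_j$ are independent, and $\operatorname{Var}(\min\{v_j,2\}|\xi)\le4\operatorname{Var}(\log v_j|\xi)\le C/q_j$. Thus the Dirichlet form of $\varphi$ for the chain $v^{(n)}$, which is $E\operatorname{Var}(\varphi|\xi)$, is at most $C/\kappa$. This chain is reversible, so in stationarity
$$E\{\varphi(v^{(n)})-\varphi(v^{(0)})\}^2\le Cn/\kappa .$$
By Lemma 4.2, the set $\mathcal A=\mathcal E_{1/2}\cap\{\varphi\ge\frac14\}$ has $\pi(\mathcal A)\ge c$. Start from $\pi(\cdot|\mathcal A)$. Chebyshev's inequality gives $\Pr\{\varphi(v^{(n)})\le0\}\le\frac14$ for $n=\lfloor c\kappa\rfloor$, so the distance to $\pi$ is at least $\frac14$. By averaging, the same is true from some point of $\mathcal A$. □

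**5. Drift and distant starting values.** Theorem 4.1(i) is wasteful when $H(v^{(0)})$ is large. We now control the approach to the bulk of the posterior with the drift function
$$W(v)=\sum_jq_j\psi(v_j),\qquad\psi(v)=\log v+1/v-1 .$$
This is twice the Kullback–Leibler divergence of $\mathrm N(0,V)$ from the true law of $x$. Throughout this section we consider the block sampler.

5.1. *Drift.* Let $\Phi_j(v)=E_*E(T_j|v)/q_j$, so that $\Phi$ is the population EM map. Put $\tilde A_j=v_jR^{1/2}A_jR^{1/2}$ and $\tilde A_\circ=R^{1/2}A_\circ R^{1/2}$. By Lemma 3.2 and (1),
$$\Phi_j(v)=v_jz_j,\qquad z_j=1+q_j^{-1}\operatorname{tr}\{\tilde A_j(R-I)\}. \tag{5}$$
The next lemma is in the spirit of the divergence inequalities of Csiszár and Tusnády (1984). Their convexity assumptions do not hold here.

LEMMA 5.1. *For every $v$, $W(\Phi(v))\le W(v)$. If $v\in[1/B,B]^d$, then $\Phi(v)\in[B^{-2},B^2]^d$ and*
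$$W(\Phi(v))\le W(v)-c_BD(v),\qquad\sum_jq_j\{\Phi_j(v)-v_j\}^2\le C_BD(v).$$

PROOF. We have
$$\sum_j\tilde A_j+\tilde A_\circ=I,\qquad\sum_j\tilde A_j/v_j+\tilde A_\circ=R. \tag{6}$$
In particular $0\le\tilde A_j\le I$. Its rank is at most $q_j$, so $\operatorname{tr}\tilde A_j\le q_j$. Hence there is a random variable $Y_j$, taking values in the spectrum of $R$ or equal to 1, such that
$$q_jE\phi(Y_j)=\operatorname{tr}\{\tilde A_j\phi(R)\}\qquad\text{whenever }\phi(1)=0 .$$
Its mean is $z_j$, so
$$\frac1{z_j}=E\frac1{Y_j}-E\frac{(Y_j-z_j)^2}{Y_jz_j^2}.$$
By (6),
$$\sum_jq_j\Big\{z_j-1+\frac{E(1/Y_j)-1}{v_j}\Big\}=\operatorname{tr}\{(I-\tilde A_\circ)(R-I)+(R-\tilde A_\circ)(R^{-1}-I)\}=-\operatorname{tr}\{\tilde A_\circ(R+R^{-1}-2I)\}.$$
Substitute these into $W(\Phi(v))-W(v)=\sum_jq_j\{\log z_j+(1/z_j-1)/v_j\}$. The result is
$$W(v)-W(\Phi(v))=\operatorname{tr}\{\tilde A_\circ(R+R^{-1}-2I)\}+\sum_jq_j\Big\{z_j-1-\log z_j+E\frac{(Y_j-z_j)^2}{v_jY_jz_j^2}\Big\}.$$
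Every term on the right is nonnegative.

If $v\in[1/B,B]^d$, then the spectrum of $R$, the $Y_j$ and the $z_j$ all lie in $[1/B,B]$. The right side is then at least $c_B$ times
$$\operatorname{tr}\{\tilde A_\circ(R-I)^2\}+\sum_jq_j\{(z_j-1)^2+\operatorname{Var}Y_j\}=|R-I|^2 .$$
This identity also gives $\sum_jq_j(z_j-1)^2\le|R-I|^2$. Now apply Lemma 2.1(b). □

Fix $B\ge2$. Choose a $C^2$ function $\tilde\psi\ge0$ with bounded second derivative that equals $\psi$ on $[B^{-2},B^2]$ and is at least $\psi(B)$ outside $[1/B,B]$. Let $\tilde W(v)=\sum_jq_j\tilde\psi(v_j)$.

PROPOSITION 5.1. *Let $q_{\min}\ge6$ and $v\in[1/B,B]^d$, and let $v'$ be the next state of the chain. With constants that may depend on $B$,*
$$E\tilde W(v')\le W(v)-cD(v)+C_1\le(1-c/\kappa)W(v)+C. \tag{7}$$

PROOF. Write $D=D(v)$ and $\Phi_j=\Phi_j(v)$. We have $E(T_j|v)=q_j(\Phi_j+e_j)$, where $e_j=-v_j^2\partial_j\zeta(v)/q_j$. Since $\omega(v)\le C(1+D)$, Lemma 4.1(a) gives $q_je_j^2\le C(1+D)^{1/2}$.

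Now $v_j'=(2b_j+T_j)/\chi_j$, where $\chi_j$ is an independent chi-square variable with $q_j+2a_j$ degrees of freedom. It satisfies $E\chi_j^{-1}=q_j^{-1}+O(q_j^{-2})$ and $\operatorname{Var}\chi_j^{-1}=O(q_j^{-3})$. With the variance bound of Lemma 3.2, this gives
$$Ev_j'=\Phi_j+e_j+O\Big(\frac{1+|e_j|}{q_j}\Big),\qquad q_jE(v_j'-\Phi_j)^2\le C(1+D)^{1/2}. \tag{8}$$
Expanding $\tilde\psi$ about $\Phi_j$, we obtain
$$E\tilde W(v')\le W(\Phi(v))-\partial_h\zeta(v)+C(1+D)^{1/2},\qquad h_j=v_j^2\psi'(\Phi_j).$$
Since $\psi'(v)=(v-1)/v^2$, we have $h_j=v_j-1+O(|\Phi_j-v_j|)$. Lemmas 2.1 and 5.1 then give $\|h\|_v\le C(1+D)^{1/2}$. Hence $|\partial_h\zeta(v)|\le C(1+D)^{3/4}$ by Lemma 4.1(a). The decrease $c_BD$ in Lemma 5.1 absorbs these errors up to an additive constant, which proves the first inequality.

The second follows from $W(v)\le C\sum_jq_j(v_j-1)^2\le C\kappa\|v-\mathbf 1\|_{\mathbf 1}^2\le C\kappa(1+D)$. □

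5.2. *Burn-in from a distant start.*

THEOREM 5.1. *Fix $\Lambda\ge1$ and $\varepsilon\in(0,\frac12)$, and let the constants depend on them. Suppose that $\min\{q,\ \kappa\log^2(4\kappa)\}\le\Lambda q_{\min}$. With probability at least $1-\delta$, every start with $W(v^{(0)})\le\Lambda q_{\min}$ satisfies*
$$n^*(v^{(0)},\varepsilon)\le C\kappa\{\log(2+W(v^{(0)}))+\log^C(4\kappa)\}.$$

REMARK 5.1. If $N$ and $q$ are at most a constant times $q_{\min}$, the hypotheses hold for every design and every start in a fixed box. The bound then matches Theorem 4.1(iii) up to logarithmic factors. If $N$ is much larger than $q_{\min}$, the error variance must start with relative error $O(\sqrt{q_{\min}/N})$.

PROOF OF THEOREM 5.1. Write $W_0=W(v^{(0)})$. We first find a time $k\le C\kappa\log(2+W_0)$ at which $H(v^{(k)})\le C$ with probability at least $1-\varepsilon/2$.

Choose $B$ with $\psi(B)\ge8\Lambda/\varepsilon$, and put $T=\lfloor\Lambda q_{\min}/C_1\rfloor$. If $q_{\min}<6$ or $T=0$, then $W_0\le C$. In that case $v^{(0)}$ lies in a fixed box and $D(v^{(0)})\le C$, so $k=0$ works by (2).

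Otherwise, let $\sigma$ be the first exit time from $[1/B,B]^d$. At that time $\tilde W\ge q_{\min}\psi(B)$. By (7) and optional stopping,
$$\Pr(\sigma\le T)\le\frac{W_0+C_1T}{q_{\min}\psi(B)}\le\frac\varepsilon4 .$$
Let $w_n=E[W(v^{(n)});\sigma>n]$ and $D_n=E[D(v^{(n)});\sigma>n]$. By (7),
$$w_{n+1}\le w_n-cD_n+C_1\qquad\text{and}\qquad w_n\le(1-c/\kappa)^nW_0+C\kappa .$$
So $w_{k_0}\le C\kappa$ for $k_0=\lceil C\kappa\log(2+W_0)\rceil$. If $k_0+\lceil\kappa\rceil\le T$, sum the first inequality over $k_0\le n<k_0+\lceil\kappa\rceil$. If not, sum it over $0\le n<T$ and use $W_0\le CT$. In both cases there is a $k\le\min\{T,k_0+\lceil\kappa\rceil\}$ with $D_k\le C$. Markov's inequality and (2) show that this $k$ works.

Now restart at time $k$ and apply Theorem 4.1(i) with accuracy $\varepsilon/2$ and $t=C\log(4\kappa)$. It remains to check that $\kappa(t)\le C\kappa t$. By Lemma 2.1(e), we may assume that $q_{\min}\le\kappa(d+4t)$. If $q\le\Lambda q_{\min}$, then $\kappa(t)\le2q\le C\kappa t$. If $\kappa\log^2(4\kappa)\le\Lambda q_{\min}$, then $\log^2(4\kappa)\le\Lambda(d+4t)$. This bounds $\kappa$ and $t$, and so $\kappa(t)\le C\kappa$. □

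5.3. *Cutoff.* The largest fraction of missing information is
$$\varrho_N=1-\min_{h\ne0}\frac{|\Delta(h)|^2}{\sum_jq_jh_j^2}.$$

THEOREM 5.2. *Fix $r$, $\Lambda>1$ and the rescaled hyperparameters. Consider designs with $N\to\infty$, $N/\Lambda\le q_j\le\Lambda N$ for all $j$, and $\varrho_N\to\varrho\in(0,1)$. For every $\varepsilon\in(0,1)$,*
$$\frac1{\log N}\ \sup_{v^{(0)}\in[1/\Lambda,\Lambda]^d}n^*(v^{(0)},\varepsilon)\longrightarrow\frac1{2\log(1/\varrho)}\qquad\text{in probability.}$$

PROOF. Note that $\kappa\le1/(1-\varrho_N)$ is bounded. Use the norm $|h|_q=(\sum_jq_jh_j^2/N)^{1/2}$. By (5), $\Phi(\mathbf 1)=\mathbf 1$, and $\Phi$ has uniformly bounded first and second derivatives on any fixed box. Its derivative at $\mathbf 1$ is
$$J=I-\operatorname{diag}(q_j)^{-1}(\operatorname{tr}A_jA_k)_{j,k}.$$
This matrix is self-adjoint for $|\cdot|_q$, its spectrum is nonnegative, and its top eigenvalue is $\varrho_N$.

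Apply Chebyshev's inequality to (8). With probability $1-o(1)$, each of the first $O(\log N)$ steps that starts in a given fixed box satisfies
$$|v'-\Phi(v)|_q\le CN^{-1/2}(1+\sqrt N|v-\mathbf 1|_q)^{1/2}\log N. \tag{9}$$

Fix $\theta\in(0,1)$ and a small $\eta>0$, and let $n_1=\lfloor(1-\theta)\log N/(2\log(1/\varrho_N))\rfloor$. Write $e_n=v^{(n)}-\mathbf 1$, and suppose that $|e_0|_q\le\eta$. We claim that, when (9) holds and $N$ is large,
$$|e_n-J^ne_0|_q\le\eta\varrho_N^n/2\qquad\text{for }n\le n_1. \tag{10}$$
If this holds for all $i<n$, then $|e_i|_q\le2\eta\varrho_N^i$. Since $\sqrt N\varrho_N^i\ge N^{\theta/2}$, it follows that
$$|e_{i+1}-Je_i|_q\le C\varrho_N^i(\eta^2\varrho_N^i+N^{-\theta/4}\log N).$$
Summing gives $|e_n-J^ne_0|_q\le\varrho_N^n\{C\eta^2+o(1)\}$, which proves (10) by induction.

For the lower bound, take $e_0$ to be a top eigenvector of $J$ with norm $\eta$. By (10), $D(v^{(n_1)})\ge cN^\theta$ with probability $1-o(1)$. By Lemma 4.2, this event has posterior probability $o(1)$.

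For the upper bound, Lemma 5.1 keeps the iterates of $\Phi$ from $[1/\Lambda,\Lambda]^d$ in a fixed box. In that box $D\ge cW$, so they approach $\mathbf 1$ geometrically. By (9), the chain is within $\eta$ of $\mathbf 1$ after a bounded number of steps. After $n_1$ further steps, (10) gives $W\le CN^\theta$. By Theorem 5.1, another $C\theta\log N+C$ steps suffice. Let $\theta\to0$ and then $\delta\to0$. □

**6. Examples.** We return to the original scaling, and allow constants to depend on $v^*$ and $\varepsilon$. Let $\Sigma_h=\sum_jh_jv_j^*Z_jZ_j^T$ and $\Delta^0(h)=\Sigma_{\mathbf 1}^{-1/2}\Sigma_h\Sigma_{\mathbf 1}^{-1/2}$. The matrices $\Delta(h)$ and $\Delta^0(h)$ have the same compression to the error contrasts. Compressing $\Delta^0(h)$ loses at most $2p|h|^2$ in squared Frobenius norm. Hence
$$|\Delta^0(h)|^2\le(2p+1)\|h\|_{\mathbf 1}^2. \tag{11}$$

6.1. *The one-way model.* Take $K$ groups of any sizes $m_i\ge1$, with $N\ge2K$. The eigenvalues of $\Delta^0(h)$ are $h_0$, with multiplicity $N-K$, and $(1-w_i)h_0+w_ih_1$, where $w_i=m_iv_1^*/(v_0^*+m_iv_1^*)\ge c$. So $|\Delta^0(h)|^2\ge c(Nh_0^2+Kh_1^2)$, and $\kappa\le C$ by (11).

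The unblocked sampler of Jones and Hobert (2004) updates the grand mean $\mu$ and then the group means $\theta$. Here $\|Q_v\|$ is the maximal correlation between $\mu$ and $\theta$ given $v$. Their formulas for the conditional variances give
$$\gamma(v)=\frac{\operatorname{Var}(\mu|\theta,v)}{\operatorname{Var}(\mu|v)}\ge\frac{v_1}{v_0+v_1}.$$
By Theorem 4.1(i), both of their samplers, initialized as in Section 2 at the mode, have burn-in bounded uniformly in $K$ and the $m_i$.

6.2. *Sparse crossed designs.* Let $X$ be an intercept with a flat prior, and let the $Z_j$ be the incidence matrices of $r$ factors. Suppose that every level has between 1 and $m_0$ observations. Suppose also that, for each $j$, at least $N/m_0$ pairs of observations share a level of factor $j$ and of no other factor. Constants may depend on $m_0$.

Then $\|\Sigma_{\mathbf 1}\|\le C$. The entries of $\Sigma_h$ on the diagonal and at these pairs show that $|\Sigma_h|^2\ge cN|h|^2$. So $\kappa\le C$ by (11).

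Consider the ordinary Gibbs sampler, which updates $\mu,u_1,\dots,u_r$ in turn at cost $O(N)$ per sweep. Given $v$, the precision form of $\xi$ is
$$\Big|\mu1_N+\sum_{j\ge1}Z_ju_j\Big|^2/v_0+\sum_{j\ge1}|u_j|^2/v_j .$$
Since $\|Z_j\|^2\le m_0$, this form is at least $c$ times its block diagonal part, for $v$ in a fixed box. Let $\Pi_i$ be conditional expectation given all blocks except the $i$th. Under $\pi(\cdot|v)$ it follows that
$$\sum_i\|(I-\Pi_i)F\|_2^2\ge c\operatorname{Var}F .$$
For linear $F$ this restates the matrix inequality. It passes to each Wiener chaos because $\Pi_i$ acts there as a tensor power [compare Amit (1996)].

Put $F_0=F$ and $F_i=\Pi_iF_{i-1}$. Then $\|(I-\Pi_i)F\|_2\le\sum_{l\le i}\|F_l-F_{l-1}\|_2$, while $\sum_l\|F_l-F_{l-1}\|_2^2=\|F\|_2^2-\|F_d\|_2^2$. Hence $\gamma(v)\ge c$ on the box.

By (2) and Theorem 4.1(i), the burn-in is bounded from any $v^{(0)}$ within $O(N^{-1/2})$ of $v^*$. A moment estimator provides such a start in time $O(N)$: compare the sample variance with the averages of $(y_k-y_l)^2/2$ over the pairs above [see Gao and Owen (2017) for related estimators].

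The exact first draw of $\xi$ can be replaced by $O(\log N)$ sweeps at fixed $v^{(0)}$, started from $(\bar y,0,\dots,0)$. Indeed, in standardized coordinates these sweeps form a Gaussian autoregression whose matrix has norm at most $\sqrt{1-c}$, and the start has norm $O_P(\sqrt N)$. The ordinary Gibbs sampler therefore produces an approximate posterior draw, variances included, at total cost $O(N\log N)$.

6.3. *Weakly informative designs.* Take $p=0$, $r=1$ and $q_1=N$. Suppose that the $i$th eigenvalue of $Z_1Z_1^T$ is of order $Ni^{-\alpha}$ with $\alpha>1$, as in spline smoothing and mildly ill-posed inverse problems. For large $N$,
$$|\Delta(h)|^2\asymp Nh_0^2+N^{1/\alpha}(h_1-h_0)^2,$$
so $\kappa\asymp N^{1-1/\alpha}$. By Theorems 4.1(iii) and 5.1, the worst burn-in over a fixed box containing $\mathcal E_{1/2}$ is $N^{1-1/\alpha}$, up to logarithmic factors. This quantifies a slowdown of the kind studied by Agapiou, Bardsley, Papaspiliopoulos and Stuart (2014).

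If instead $Z_1=I$, the variances are not identifiable and $\kappa\ge N=q$. So the factor $q$ in Theorem 4.1(i) is the right order for the worst design.

**7. Discussion.** For data from the model, one $d\times d$ eigenvalue problem determines the order of the burn-in from a warm start, for every design. Jones and Hobert (2004) asked whether diffuse priors really slow the sampler or only spoil the bounds. In the setting of Theorem 5.2, fixed hyperparameters have no effect on the burn-in to first order.

Several limitations remain. We have not computed the constants, so the results do not replace the numerical bounds of Jones and Hobert for a particular small data set. Our constants and exponents depend on $r$, and the constants deteriorate as the $b_j/v_j^*$ tend to zero. Proposition 4.1 uses the normality of the data, and nothing is claimed under misspecification. Finally, when the $q_j$ are of very different orders and the start is distant, we prove only a polynomial bound. It would be interesting to know whether $q$ times a power of $\log(N+q)$ suffices in that case too.

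## APPENDIX A

**A.1. Proof of Lemma 2.1.** By the Eckart–Young theorem, $D(M)=\min_{M'}\{|M-M'|^2+\operatorname{rank}M'\}$. For symmetric matrices it follows that
$$D(M_1+M_2)\le2D(M_1)+2D(M_2),\qquad D(KMK)\le\max\{1,\|K\|^4\}D(M). \tag{12}$$
Also $D(sM)\le D(M)$ for $|s|\le1$, and $D(M)=|M|^2$ if $\|M\|\le1$. This gives (c).

Since $\sum_jA_j\le I$, we have $\|\Delta(h)\|\le|h|_\infty$. Two points of $\{D\le t\}$ in one unit cube therefore satisfy $\|v-v'\|_{\mathbf 1}^2\le d+4t$, which gives (d).

The first claim of (a) follows from $S(z)\ge sS(v)$. Similarly $S(v)\ge I/\rho(v)$, and the rest of (b) is checked one eigenvalue at a time.

Next, $\Pi=V^{1/2}\Gamma^TR\Gamma V^{1/2}$ is an orthogonal projection of corank $q$. For $\Theta=\sum_j(h_j/v_j)P_j$ we have $|\Theta|^2=\sum_jq_j(h_j/v_j)^2$ and $|\Pi\Theta\Pi|=|R^{1/2}\Delta(h)R^{1/2}|$. Moreover,
$$0\le|\Theta|^2-|\Pi\Theta\Pi|^2\le2|(I-\Pi)\Theta|^2\le2q\max_j(h_j/v_j)^2 .$$
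This proves the rest of (a) and shows that $\frac12\le\kappa_v\le2q$.

By (a), $\kappa_v\le\rho(v)^2\max\{1,|v|_\infty^2\}\kappa$, so $\kappa(t)\le t^2e^{2t}\kappa$. Finally, suppose that $G_t\not\subset[\frac12,\frac32]^d$. By (c), $G_t$ contains a point $v$ with $|v-\mathbf 1|_\infty=\frac12$. Then $q_{\min}/4\le\kappa\|v-\mathbf 1\|_{\mathbf 1}^2\le\kappa(d/4+t)$. So $q_{\min}>\kappa(d+4t)$ forces $G_t\subset[\frac12,\frac32]^d$, where $\kappa_v\le9\kappa$. □

## APPENDIX B

**B.1. Proof of Lemma 4.1.** Let $t$ range over $2,4,8,\dots$. We prove bounds on each $G_t$ with failure probabilities that sum to at most $\delta$. For a given $v$ we then choose $t\in[\omega(v),2\omega(v)]$.

*A partition.* The set $G_t$ meets at most $(Ct)^d$ dyadic boxes $\prod_j[2^{k_j},2^{k_j+1})$. Within one box the norms $\|\cdot\|_u$ agree up to a factor 2. If $v,v'\in G_t$ and $u$ lie in the same box, then $R(u)^{1/2}\Delta(v-v')R(u)^{1/2}$ has operator norm at most 1. By (12), its squared Frobenius norm is at most $(2t)^2\cdot4t$. So the part of $G_t$ in a box has diameter at most $Ct^{3/2}$ in a $d$-dimensional Euclidean norm.

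We can therefore partition $G_t$ into at most $Ct^{C_2}$ nonrandom cells. Each cell lies in a dyadic box and has diameter at most $1/(2dt^2)$ in all the norms of that box.

*Part* (a). Fix a cell and a point $u$ in it. Let $e_1,\dots,e_d$ be orthonormal for $\|\cdot\|_u$, and put $M_i=R(u)^{1/2}\Delta(e_i)R(u)^{1/2}$, so that $|M_i|\le1$. A point of the cell is $v=u+\sum_ic_ie_i$ with $|c_i|\le1/(2d)$, and
$$R(v)=\sum_{k\ge0}(-1)^k\sum_{i_1,\dots,i_k}c_{i_1}\cdots c_{i_k}\,R(u)^{1/2}M_{i_1}\cdots M_{i_k}R(u)^{1/2}.$$
For $k\ge1$, each matrix on the right has Frobenius norm at most $\rho(u)$. For any matrix $M$, the $L^\nu$ norm of $g^TMg-\operatorname{tr}M$ is at most $C_\nu|M|$. Differentiating term by term, the supremum over the cell of $\sum_i|\partial\zeta/\partial c_i|$ has $L^\nu$ norm at most
$$C_\nu\rho(u)\sum_{k\ge1}kd^k(2d)^{1-k}=4dC_\nu\rho(u).$$
Take $\nu=4(C_2+1)$. By Markov's inequality and a union bound, this supremum is at most $C\rho(u)t^{1/4}$ for all cells, except with probability $\delta/(3t)$. This proves the first bound. The second follows from (1), because the trace there is at most $\|h\|_v|R-I|\le\rho(v)\sqrt{D(v)}\,\|h\|_v$.

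On the event in (a), Lemma 2.1(c) shows that $\ell$ oscillates by at most $C$ on each cell.

*Part* (b). For each ordered pair of cells, choose if possible one pair $(v,s)$ with $v$ in the first cell and $v_s$ in the second. By Proposition 4.1 and Markov's inequality, all the chosen ratios $L(v)/L(v_s)$ are at most $Ct^C$, except with probability $\delta/(3t)$. The oscillation bound extends this to all $v\in G_t$ and all $s$.

*Part* (c). In each cell choose a point $u$ at which $D$ is at least half its supremum over the cell. By Proposition 4.1, except with probability $\delta/(3t)$, all these points satisfy $L(u)/L(\mathbf 1)\le Ct^Ce^{-D(u)/18}$. The oscillation bound completes the proof. □
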